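\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\oo}{\omega}
\newcommand{\omg}{{\omega_1}}
\newcommand{\setm}{\setminus}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\ran}{\operatorname{ran}}

\title{Saturated families without squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that every ordinal carries an almost disjoint family of countable sets such that each subset of order type $\oo^2$, and hence each uncountable subset, contains a member of the family. This settles a problem that goes back to Erd\H os and Hajnal. It was previously known if there is no inner model with a measurable cardinal. We also show that if every maximal almost disjoint family on $\oo$ has a saturated refinement, then the same is true on every infinite set. In particular CH, or just $2^{\aleph_0}<\aleph_\oo$, gives a saturated family on every cardinal, with no square principle or high Davies-tree. Both results come from a tree of countable elementary submodels that exists in ZFC.
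\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that we have to pick a countably infinite subset from each uncountable subset of a cardinal $\kappa$, so that any two different picks have finite intersection. The obvious plan is to list the uncountable sets and serve them one at a time. It can break down: when the turn of $X$ comes, every infinite subset of $X$ may already have infinite intersection with an earlier pick, although no earlier pick lies inside $X$.

The problem has a sharper form. An almost disjoint family $\mc A\subseteq[S]^\oo$ is \emph{saturated} (or \emph{completely separable}) if each $X\in[S]^\oo$ either contains a member of $\mc A$ or is covered, up to a finite set, by finitely many members. Is there a saturated family on every infinite set? These questions go back to the problem lists of Erd\H os and Hajnal (see Problem 37 in \cite{EH1,EH2}) and, for $S=\oo$, to Erd\H os and Shelah \cite{ES}.

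The known constructions on large sets need some help from outside ZFC. Baumgartner found saturated families on each $\aleph_n$ under CH (see \cite{EH2}). Hajnal, Juh\'asz and L. Soukup \cite{HJS} showed that they exist on all sets after $\omg$ dominating reals are added iteratively. Goldstern, Judah and Shelah \cite{GJS} obtained them on all sets from $V=K$, using square principles and cardinal arithmetic. D. T. Soukup and L. Soukup \cite[Section 11]{SS} gave a short proof for $\kappa$ from CH and a high Davies-tree for $\kappa$, and recorded that the problem is open in ZFC. They also showed, relative to a supercompact cardinal, that GCH does not provide high Davies-trees above $\aleph_\oo$.

For the weaker task from our first paragraph, ZFC results for particular cardinals are due to Balcar, Do\v ck\'alkov\'a and Simon \cite{BDS} and to Komj\'ath \cite{Ko}. The best result for all cardinals that we know of is due to L. Soukup \cite{S91}, who proved the following statement assuming that there is no inner model with a measurable cardinal. We prove it outright.

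\begin{theorem}\label{thm:A}
For every ordinal $\kappa$ there is an almost disjoint family $\mc A\subseteq[\kappa]^\oo$ such that each subset of $\kappa$ of order type $\oo^2$, and hence each uncountable subset of $\kappa$, contains a member of $\mc A$.
\end{theorem}

For saturated families, we show that the passage from $\oo$ to larger cardinals needs no additional hypothesis. Say that $\mc A$ \emph{refines} $\mc M$ if each member of $\mc A$ is almost contained in a member of $\mc M$, and consider the statement
\begin{itemize}
\item[(H)] every maximal almost disjoint family on $\oo$ is refined by a saturated family.
\end{itemize}
This is a form of a conjecture of Hechler \cite{He}; see \cite{BS,Hr}. Shelah \cite{Sh935} proved that it holds if $\mf c<\aleph_\oo$.

\begin{theorem}\label{thm:B}
If {\rm(H)} holds then, for every infinite set $S$, every maximal almost disjoint family $\mc M\subseteq[S]^\oo$ is refined by a saturated family. In particular, if $\mf c<\aleph_\oo$ then there is a saturated family on every infinite set.
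\end{theorem}

We do not settle whether (H), or the existence of a saturated family on $\oo$, is provable in ZFC.

The method of Davies \cite{Da} and its countably closed version in \cite{SS} cover the ground set by a single well-ordered sequence of models. We give this up, and let each countable set $X$ follow its own increasing chain of countable models. If $x\in X$ lies outside a model $N$, then $\min(N\setm x)$ is an approximation of $x$ from above. A scale tells us how to enlarge $N$ so that infinitely many of these approximations drop. Each approximation can drop only finitely often, so the process stops at a countable stage. Improving such approximations by scales is a familiar device from Shelah's pcf theory \cite{Sh}. What we add is a way to arrange all the chains in one tree, so that the sets picked at different nodes are automatically almost disjoint.

\smallskip

The paper is organized as follows. Section \ref{sec:case} treats countable ground sets, where the main tool is a theorem of Balcar and Vojt\'a\v s. In Section \ref{sec:trees} we define our trees and state their existence. We apply them to prove Theorem \ref{thm:A} in Section \ref{sec:zfc} and Theorem \ref{thm:B} in Section \ref{sec:sat}. The construction of the trees is left to Section \ref{sec:app}.

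\smallskip

We work in ZFC. We write $[S]^\oo$ for the countably infinite subsets of $S$, and $X\subseteq^*Y$ if $X\setm Y$ is finite. ``Almost all'' means all but finitely many. A \emph{pseudo-intersection} of a family of sets is an infinite set almost contained in each of them. MAD abbreviates maximal almost disjoint; we allow MAD families to be finite. Saturated families are clearly MAD. A family $\mc D\subseteq[S]^\oo$ is \emph{open} if it contains each $Y\in[S]^\oo$ with $Y\subseteq^*X$ for some $X\in\mc D$. It is \emph{dense} if each member of $[S]^\oo$ has a subset in $\mc D$. Countable intersections of dense open families are dense open. Every dense open family contains a MAD family, and the sets almost contained in members of a given MAD family form a dense open family. So (H) says that every dense open subfamily of $[\oo]^\oo$ contains a saturated family. For the cardinals $\mf b$, $\mf s$ and $\mf h$, see \cite{Bl}.

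\section{A case study: countable ground sets}\label{sec:case}

We start with a notion of largeness that can be handled in ZFC.

\begin{definition}
Let $\varphi:S\to\oo$. A set $X\subseteq S$ is \emph{$\varphi$-fat} if for every $k$ there are infinitely many $n$ with $|X\cap\varphi^{-1}\{n\}|\ge k$.

An ideal $\mc I$ on $S$ that contains the finite sets is a \emph{$P^+$-ideal} if every sequence $X_0\supseteq^*X_1\supseteq^*\dots$ of countable sets outside $\mc I$ has a pseudo-intersection outside $\mc I$.
\end{definition}

The pseudo-intersection can always be taken inside $X_0$, and the same conclusion follows for decreasing sequences of any countable length.

\begin{fact}\label{fact:fat}
The sets that are not $\varphi$-fat form a $P^+$-ideal.
\end{fact}

\begin{proof}
They clearly form an ideal containing the finite sets. Given fat sets $X_0\supseteq^*X_1\supseteq^*\dots$, choose $n_0<n_1<\dots$ and sets $F_i\subseteq X_0\cap\dots\cap X_i\cap\varphi^{-1}\{n_i\}$ of size $i$. Then $\bigcup_iF_i$ is a fat pseudo-intersection.
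\end{proof}

\begin{theorem}[Balcar and Vojt\'a\v s \cite{BV}]\label{thm:BV}
If $Q$ is countable and $\varphi:Q\to\oo$, then there is an almost disjoint family in $[Q]^\oo$ such that every $\varphi$-fat set contains a member.
\end{theorem}

We include a proof, since it shows where countability is used. It relies on the base matrix theorem of Balcar, Pelant and Simon \cite{BPS} (see also \cite{Bl}): we have $\omg\le\mf h\le\min(\mf b,\mf s)$, and there are MAD families $\mc B_\xi$ on $\oo$, for $\xi<\mf h$, such that later ones refine earlier ones and every infinite subset of $\oo$ almost contains a member of some $\mc B_\xi$. It follows that every infinite set almost contains $\mf c$ many members of $\bigcup_\xi\mc B_\xi$.

\begin{proof}
There are at most $\mf c$ fat sets. So we can assign to the fat sets $X$ pairwise distinct pairs $(\xi_X,D_X)$, with $D_X\in\mc B_{\xi_X}$, such that the size of $X_n=X\cap\varphi^{-1}\{n\}$ tends to infinity along $n\in D_X$. By recursion on $\xi_X$ we choose infinite sets $A_X\subseteq X$ which $\varphi$ maps injectively into $D_X$.

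If $D_X\cap D_Y$ is finite then so is $A_X\cap A_Y$. Hence, when choosing $A_X$, we only need to avoid at most one set $A_Y$ from each level below $\xi_X$, which makes fewer than $\mf h$ sets. Enumerate each $X_n$ in type at most $\oo$. For such a $Y$ let $g_Y(n)$ be the position in $X_n$ of the point of $A_Y\cap X_n$, and let $g_Y(n)=n$ if there is no such point.

As $\mf h\le\mf s$, there is an infinite $D\subseteq D_X$ not split by any of the sets $g_Y^{-1}\{i\}$. On $D$, each $g_Y$ is eventually constant or tends to infinity. As $\mf h\le\mf b$, some $g:D\to\oo$ tends to infinity while being eventually smaller than $|X_n|$ and than each $g_Y$ of the second kind. Let $A_X$ consist of the points in position $g(n)$ of $X_n$, for all large $n\in D$. Each $g_Y$ differs from $g$ at almost all $n\in D$, so $A_X\cap A_Y$ is finite.
\end{proof}

We will use this theorem in the following form.

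\begin{lemma}\label{lem:local}
Let $Q$ be countably infinite, let $\Phi$ be a countable set of functions $Q\to\oo$, and let $\mc D\subseteq[Q]^\oo$ be dense open. There is a MAD family $\mc C\subseteq\mc D$ such that every set which is $\varphi$-fat for some $\varphi\in\Phi$ contains a member of $\mc C$. If {\rm(H)} holds then $\mc C$ can be chosen saturated.
\end{lemma}

\begin{proof}
For each $\varphi\in\Phi$, extend the family of Theorem \ref{thm:BV} to a MAD family $\mc C_\varphi$. Since $\Phi$ is countable, some MAD family $\mc C'\subseteq\mc D$ refines every $\mc C_\varphi$. Each member of $\mc C_\varphi$ almost contains a member of $\mc C'$, and therefore so does each $\varphi$-fat set. Split every member of $\mc C'$ into infinitely many disjoint infinite pieces, and extend the family of all pieces to a MAD family $\mc C\subseteq\mc D$. A set that almost contains a member of $\mc C'$ contains almost all of its pieces.

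Under (H), take instead a saturated family $\mc C\subseteq\mc D$ no member of which is $\varphi$-fat for any $\varphi\in\Phi$. This is possible because the non-fat sets are dense open for each $\varphi$. A fat set is not almost covered by finitely many members of $\mc C$, so it contains one.
\end{proof}

The first step in the proof of Theorem \ref{thm:BV} gives each fat set a node of its own. This is impossible when there are more than $\mf c$ fat sets. Our next goal is to sort the countable subsets of a large cardinal into countable models, where Lemma \ref{lem:local} applies.

\section{Sorting trees}\label{sec:trees}

Fix an infinite cardinal $\kappa$ and a regular cardinal $\theta>2^\kappa$. By a \emph{tree} we mean a nonempty set $\mathbb T$ of sequences of countable length that is closed under initial segments and under unions of countable chains. The \emph{children} of a node are its extensions by one term.

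To each node $t$ we will attach a countable model $N_t\prec H(\theta)$ with $\kappa\in N_t$, and an open family $\mc O_t\subseteq[\kappa]^\oo$, possibly empty. One should think of $\mc O_t$ as the sets that are sent to $t$. We use the following terms.
\begin{itemize}
\item For $x<\kappa$, $\pi_t(x)$ is the least ordinal in $N_t$ that is at least $x$.
\item A set $X\subseteq\kappa$ is \emph{fat at $t$} if it is $\varphi$-fat for some $\varphi:\kappa\to\oo$ in $N_t$.
\item A set $X\subseteq\kappa$ \emph{leaks at $t$} if there is $B\subseteq\kappa$ in $N_t$ which almost contains every member of $\mc O_t$, but does not almost contain $X$.
\end{itemize}
Note that if $X$ leaks at $t$ then so does every superset of $X$.

\begin{definition}\label{def:tree}
Let $z\in H(\theta)$. We call $\langle N_t,\mc O_t:t\in\mathbb T\rangle$ a \emph{sorting tree for $\kappa$ over $z$} if the following hold.
\begin{enumerate}[(I)]
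\item We have $\kappa,z\in N_\emptyset$ and $\mc O_\emptyset=[\kappa]^\oo$. If $s\subseteq t$ then $N_s\subseteq N_t$ and $\mc O_s\supseteq\mc O_t$. If $t$ has limit length then $\mc O_t=\bigcap_{s\subsetneq t}\mc O_s$. If $u\ne u'$ are children of the same node then each member of $\mc O_u$ is almost disjoint from each member of $\mc O_{u'}$.
\smallskip
\item If $u$ is a child of $t$ and $X\in\mc O_u$, then $\pi_u(x)<\pi_t(x)$ for almost all $x\in X$.
\smallskip
\item Suppose that $\varphi:\kappa\to\oo$ is in $N_t$, and that $X\in\mc O_t$ is $\varphi$-fat and disjoint from $N_t$. Then there are a child $u$ of $t$ and a subset $Y\in\mc O_u$ of $X$ such that either $Y$ is $\varphi$-fat, or $Y$ is fat at $u$ and $X$ leaks at $u$.
\smallskip
\item If $t$ has limit length then there is $\varphi_t:\kappa\to\oo$ in $N_t$ with the following property. A set $X$ is $\varphi_t$-fat whenever, for every $s\subsetneq t$, it almost contains a member of $\mc O_s$ that leaks at some node $s'\subsetneq t$.
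\end{enumerate}
The tree is \emph{sharp} if in addition:
\begin{enumerate}[(I)]
\setcounter{enumi}{4}
\item Suppose that $\mc I$ is a $P^+$-ideal on $\kappa$, and that $X\in\mc O_t\setm\mc I$ is disjoint from $N_t$. Then there are a child $u$ of $t$ and a subset $Y\in\mc O_u$ of $X$ such that either $Y\notin\mc I$ or $Y$ is fat at $u$.
\end{enumerate}
\end{definition}

Conditions (III) and (IV) work as a pair. On the way up the tree we may have to change the function that witnesses fatness. Each change causes a leak, and infinitely many leaks produce a new witness at the limit.

\begin{theorem}\label{thm:tree}
For every infinite cardinal $\kappa$ and every $z\in H(\theta)$ there is a sorting tree for $\kappa$ over $z$. If {\rm(H)} holds then there is a sharp one.
\end{theorem}

The proof is in Section \ref{sec:app}; the applications use only Definition \ref{def:tree}. They both rest on the next lemma, which says that a countable set cannot keep climbing.

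\begin{lemma}\label{lem:stop}
Let $\langle t_\xi:\xi<\omg\rangle$ be an increasing sequence in a sorting tree, with $t_{\xi+1}$ a child of $t_\xi$ for all $\xi$. If $X\subseteq\kappa$ is countable, then for some $\xi$ no subset of $X$ belongs to $\mc O_{t_\xi}$.
\end{lemma}

\begin{proof}
The models increase, so for each $x$ the sequence of ordinals $\langle\pi_{t_\xi}(x):\xi<\omg\rangle$ is non-increasing, and hence eventually constant. As $X$ is countable, there is $\xi<\omg$ such that $\pi_{t_\xi}$ and $\pi_{t_{\xi+1}}$ agree on $X$. By (II), no subset of $X$ is in $\mc O_{t_{\xi+1}}$.
\end{proof}

\section{Sets of order type $\oo^2$}\label{sec:zfc}

Fix a sorting tree for $\kappa$ and a dense open $\mc D\subseteq[\kappa]^\oo$. We use them to define a family $\mc A\subseteq\mc D$ that will serve in both applications.

For a node $t$, consider the sets $C\in\mc D\cap[\kappa\cap N_t]^\oo$ such that
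\begin{equation}\label{eq:dich}
C\in\mc O_t\quad\text{or}\quad C\text{ is almost disjoint from every member of }\mc O_t.
\end{equation}
They form a dense open subfamily of $[\kappa\cap N_t]^\oo$. By Lemma \ref{lem:local}, it contains a MAD family $\mc C_t$ on $\kappa\cap N_t$ such that every subset of $\kappa\cap N_t$ that is fat at $t$ contains a member of $\mc C_t$. If (H) holds, we take $\mc C_t$ saturated. Put
\begin{equation}\label{eq:A}
\mc A=\bigcup_{t\in\mathbb T}(\mc C_t\cap\mc O_t).
\end{equation}

\begin{lemma}\label{lem:ad}
The family $\mc A$ is almost disjoint.
\end{lemma}

\begin{proof}
Each $\mc C_t$ is almost disjoint, so let $A\in\mc C_s\cap\mc O_s$ and $A'\in\mc C_t\cap\mc O_t$ with $s\ne t$. If $s$ and $t$ are incomparable, they extend different children of one node, and (I) applies. If $s\subsetneq t$, then $A'\in\mc O_u$ for a child $u$ of $s$. By (II), almost all $x\in A'$ satisfy $x\le\pi_u(x)<\pi_s(x)$, and thus $x\notin N_s$. But $A\subseteq N_s$.
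\end{proof}

\begin{proposition}\label{prop:key}
If $X\in\mc O_t$ is fat at $t$, then $X$ contains a member of $\mc A$.
\end{proposition}

\begin{proof}
Suppose not. By recursion on $\xi<\omg$ we choose increasing nodes $t_\xi$, with $t_{\xi+1}$ a child of $t_\xi$, together with subsets $X_\xi\in\mc O_{t_\xi}$ of $X$ and functions $\varphi_\xi\in N_{t_\xi}$. The sets $X_\xi$ will be $\subseteq^*$-decreasing, and $X_\xi$ will be $\varphi_\xi$-fat. Call $\zeta$ a \emph{leak} if $X_\zeta$ leaks at $t_{\zeta+1}$. We also require:
\begin{itemize}
\item[$(*)$] if $\eta<\xi$ and there is no leak in $[\eta,\xi)$, then $\varphi_\xi=\varphi_\eta$.
\end{itemize}
Start with $t_0=t$, $X_0=X$ and a function $\varphi_0$ witnessing that $X$ is fat at $t$.

\smallskip
\noindent\textbf{Successor steps.} The set $X_\xi\cap N_{t_\xi}$ is not $\varphi_\xi$-fat. Otherwise it would contain a member of $\mc C_{t_\xi}$, which would lie in $\mc O_{t_\xi}$ by openness, and hence in $\mc A$. So $X_\xi\setm N_{t_\xi}$ is $\varphi_\xi$-fat. Applying (III) to this set, we get a child $t_{\xi+1}$ of $t_\xi$ and a subset $X_{\xi+1}\in\mc O_{t_{\xi+1}}$ of $X_\xi$ that is fat at $t_{\xi+1}$. If $\xi$ is not a leak then $X_{\xi+1}$ is $\varphi_\xi$-fat, and we put $\varphi_{\xi+1}=\varphi_\xi$. If $\xi$ is a leak, any witness of fatness in $N_{t_{\xi+1}}$ will do.

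\smallskip
\noindent\textbf{Limit steps.} Let $\delta$ be a limit ordinal and $t_\delta=\bigcup_{\xi<\delta}t_\xi$. If the leaks are bounded in $\delta$, then by $(*)$ the functions $\varphi_\xi$ for $\xi<\delta$ are eventually constant, and we let $\varphi_\delta$ be their eventual value. If the leaks are cofinal in $\delta$, we let $\varphi_\delta$ be the function given by (IV) for $t_\delta$. Either way $(*)$ is preserved.

Every $X_\xi$ with $\xi<\delta$ is $\varphi_\delta$-fat. In the first case this is clear, since the sets decrease. In the second case, given $s\subsetneq t_\delta$, take a leak $\zeta\ge\xi$ below $\delta$ with $s\subseteq t_\zeta$. Then $X_\zeta\in\mc O_s$ is almost contained in $X_\xi$ and leaks at $t_{\zeta+1}\subsetneq t_\delta$, so (IV) applies to $X_\xi$. By Fact \ref{fact:fat}, the sets $X_\xi$ have a $\varphi_\delta$-fat pseudo-intersection $X_\delta\subseteq X$. It belongs to $\mc O_{t_\delta}$ by (I) and openness.

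\smallskip
The completed recursion contradicts Lemma \ref{lem:stop}.
\end{proof}

So countability can be dropped from the theorem of Balcar and Vojt\'a\v s.

\begin{theorem}\label{thm:BVall}
For every set $S$ and every $\varphi:S\to\oo$, there is an almost disjoint family in $[S]^\oo$ such that every $\varphi$-fat subset of $S$ contains a member.
\end{theorem}

\begin{proof}
We may assume that $S$ is an infinite cardinal $\kappa$. Take a sorting tree for $\kappa$ over $\varphi$, and define $\mc A$ by \eqref{eq:A} with $\mc D=[\kappa]^\oo$. Every $\varphi$-fat set has a countable $\varphi$-fat subset, to which Proposition \ref{prop:key} applies with $t=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For each $\gamma\le\kappa$ of cofinality $\oo$, fix an increasing sequence $\langle\gamma_n:n<\oo\rangle$ cofinal in $\gamma$. For $x<\gamma$ let $\varphi^\gamma(x)$ be the least $n$ with $x<\gamma_n$. Apply Theorem \ref{thm:BVall} to $\varphi^\gamma$, and let $\mc A_\gamma$ consist of those members of the resulting family on which $\varphi^\gamma$ is finite-to-one. These members have order type $\oo$ and supremum $\gamma$. Hence $\bigcup_\gamma\mc A_\gamma$ is almost disjoint.

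Let $X\subseteq\kappa$ have order type $\oo^2$ and supremum $\gamma$. Each set $X\setm\gamma_n$ has order type $\oo^2$, so infinitely many fibers of $\varphi^\gamma$ meet $X$ in an infinite set. Thus $X$ has a $\varphi^\gamma$-fat subset on which $\varphi^\gamma$ is finite-to-one. This subset contains a member of $\mc A_\gamma$.
\end{proof}

The order type $\oo^2$ cannot be lowered. Let $\kappa\ge\oo^2$ and let $\mc A\subseteq[\kappa]^\oo$ be almost disjoint. In each interval $I_i=[\oo\cdot i,\oo\cdot(i+1))$ choose an infinite set $Y_i$ that is either almost disjoint from all members of $\mc A$, or a proper subset of $A\cap I_i$ for some $A\in\mc A$. Then $\bigcup_{i<n}Y_i$ has order type $\oo\cdot n$ and contains no member of $\mc A$.

Elekes and Hoffmann \cite{ElHo} showed that almost disjoint families of countable sets can have arbitrarily large chromatic number, using a ground set of size $2^\lambda$ to defeat $\lambda$ colors. Theorem \ref{thm:A} does this with the smallest possible ground set. If $\kappa$ is an uncountable cardinal, then any coloring of $\kappa$ with fewer than $\kappa$ colors has an uncountable color class, so the family of Theorem \ref{thm:A} has chromatic number $\kappa$.

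\section{Saturated families}\label{sec:sat}

For an almost disjoint family $\mc A\subseteq[\kappa]^\oo$, let $\mc I(\mc A)$ be the ideal generated by $\mc A$ and the finite sets. Thus $\mc A$ is saturated if and only if every countable set outside $\mc I(\mc A)$ contains a member of $\mc A$. We need a well-known observation.

\begin{fact}\label{fact:pplus}
$\mc I(\mc A)$ is a $P^+$-ideal.
\end{fact}

\begin{proof}
Let $X_0\supseteq^*X_1\supseteq^*\dots$ be countable sets outside $\mc I(\mc A)$. Given $A_0,\dots,A_{k-1}\in\mc A$, take a pseudo-intersection $Y_k$ of the infinite sets $X_n\setm\bigcup_{i<k}A_i$, for $n<\oo$. If $Y_k\notin\mc I(\mc A)$, we are done. Otherwise $Y_k$ has infinite intersection with some $A_k\in\mc A$, which is necessarily new. If the process never stops, then $\bigcup_k(Y_k\cap X_0\cap\dots\cap X_k)$ is a pseudo-intersection of the sets $X_n$. It meets every $A_k$ in an infinite set, so it is outside $\mc I(\mc A)$.
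\end{proof}

\begin{theorem}\label{thm:sat}
Assume {\rm(H)}. For every infinite cardinal $\kappa$, every dense open $\mc D\subseteq[\kappa]^\oo$ contains a saturated family.
\end{theorem}

\begin{proof}
Take a sharp sorting tree for $\kappa$ and define $\mc A\subseteq\mc D$ by \eqref{eq:A}, with each $\mc C_t$ saturated on $\kappa\cap N_t$. It is almost disjoint by Lemma \ref{lem:ad}. Let $\mc I=\mc I(\mc A)$, and suppose that some countable $X\notin\mc I$ contains no member of $\mc A$. We choose increasing nodes $t_\xi$, with $t_{\xi+1}$ a child of $t_\xi$, and $\subseteq^*$-decreasing subsets $X_\xi\in\mc O_{t_\xi}\setm\mc I$ of $X$, for all $\xi<\omg$. This will contradict Lemma \ref{lem:stop}.

Let $t_0=\emptyset$ and $X_0=X$. At limit steps, take the union of the nodes and apply Fact \ref{fact:pplus}.

Suppose that $t=t_\xi$ and $X_\xi$ are given. By \eqref{eq:dich}, every member of $\mc C_t$ that has infinite intersection with $X_\xi$ lies in $\mc O_t$, and hence in $\mc A$. In particular $X_\xi\cap N_t$ contains no member of $\mc C_t$. As $\mc C_t$ is saturated, $X_\xi\cap N_t$ is almost covered by finitely many members of $\mc C_t$, and we only need those that meet it in an infinite set. So $X_\xi\cap N_t\in\mc I$, and therefore $X_\xi\setm N_t\notin\mc I$.

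By (V), there are a child $t_{\xi+1}$ of $t$ and a subset $X_{\xi+1}\in\mc O_{t_{\xi+1}}$ of $X_\xi$ that is either outside $\mc I$ or fat at $t_{\xi+1}$. The second option is excluded by Proposition \ref{prop:key}, as $X$ contains no member of $\mc A$. So the recursion continues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For the first assertion, identify $S$ with $|S|$ and apply Theorem \ref{thm:sat} to the sets that are almost contained in a member of $\mc M$.

For the second, Shelah \cite[Conclusion 0.2]{Sh935} proved that if $\mf c<\aleph_\oo$, then every dense subfamily of $[\oo]^\oo$ contains a MAD family $\mc C$ such that each set outside $\mc I(\mc C)$ almost contains $\mf c$ many members of $\mc C$. Assign distinct such members to the sets outside $\mc I(\mc C)$, and delete finitely many points from each to make the inclusion exact. The result is saturated, and it stays inside the given family if that family is open. So (H) holds.
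\end{proof}

In particular, the high Davies-tree can be deleted from the hypotheses of the theorem on saturated families in \cite[Section 11]{SS}. Saturated families exist on all cardinals even in the model of GCH from \cite[Section 9]{SS}, which has no high Davies-trees above $\aleph_\oo$. For other sufficient conditions for (H), and for the closely related problem of finding one saturated family on $\oo$, see \cite{BS,Si,Sh935,MRS,Hr}.

\section{Appendix: how to grow a sorting tree?}\label{sec:app}

We now prove Theorem \ref{thm:tree}. For an infinite set $D$ of limit ordinals, a \emph{scale on $D$} is a sequence $\langle f_\alpha:\alpha<\lambda\rangle$ in $\prod_{\mu\in D}\mu$ that is increasing and cofinal in the order of strict domination at almost all coordinates. If $D$ has a scale, then so does every infinite set $D'\subseteq^*D$ of limit ordinals.

We need one basic theorem of Shelah's pcf theory (see \cite[Chapter I]{Sh} or \cite{AM}). If $b$ is an infinite set of regular cardinals with $|b|<\min b$, then $\pcf(b)$ has a largest element $\lambda$, and $\prod b$ contains a $\lambda$-sequence that is increasing and cofinal modulo the ideal $J_{<\lambda}[b]=\{c\subseteq b:\pcf(c)\subseteq\lambda\}$.

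\begin{fact}\label{fact:pcf}
Every countably infinite set $D$ of ordinals of uncountable cofinality has an infinite subset with a scale.
\end{fact}

\begin{proof}
For $\mu\in D$ fix an increasing cofinal map $e_\mu:\cf(\mu)\to\mu$. Shrinking $D$, we may assume that $\cf$ is constant or injective on $D$. If it is constant with value $\lambda$, then the functions $f_\alpha(\mu)=e_\mu(\alpha)$, for $\alpha<\lambda$, form a scale. If it is injective, choose an infinite $b\subseteq\{\cf(\mu):\mu\in D\}$ with $\lambda=\max\pcf(b)$ as small as possible. Then $J_{<\lambda}[b]$ contains only finite sets, so there is a scale $\langle g_\alpha:\alpha<\lambda\rangle$ on $b$. The functions $f_\alpha(\mu)=e_\mu(g_\alpha(\cf(\mu)))$ form a scale on $\{\mu\in D:\cf(\mu)\in b\}$.
\end{proof}

We build the tree by recursion on the length of the nodes. Let $\mc O_\emptyset=[\kappa]^\oo$, and let $N_\emptyset$ be any countable elementary submodel of $H(\theta)$ containing $\kappa$ and $z$.

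\subsection*{Limit nodes}
Suppose that $t$ has countable limit length and that all its proper initial segments are nodes. Put $\mc O_t=\bigcap_{s\subsetneq t}\mc O_s$. Let $F_0,F_1,\dots$ list the sets $F\subseteq\kappa$ such that, for some $s\subsetneq t$, we have $F\in N_s$ and $F$ almost contains every member of $\mc O_s$. There are countably many of them, and $\kappa$ is one. Let $\varphi_t(x)$ be the least $j$ with $x\notin F_j$, or $0$ if there is none. Choose a countable $N_t\prec H(\theta)$ with $\varphi_t\in N_t$ and $\bigcup_{s\subsetneq t}N_s\subseteq N_t$.

To check (IV), let $X$ be as in that condition, and let $m<\oo$. Take $s\subsetneq t$ so long that every member of $\mc O_s$ is almost contained in $F_0\cap\dots\cap F_m$. Some $Y\in\mc O_s$ with $Y\subseteq^*X$ leaks at a node below $t$, so $Y\setm F_l$ is infinite for some $l$. Almost all $x\in Y\setm F_l$ satisfy $m<\varphi_t(x)\le l$. Hence $X$ has infinite intersection with $\varphi_t^{-1}\{j\}$ for some $j>m$. As $m$ was arbitrary, $X$ is $\varphi_t$-fat.

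\subsection*{The children of a node}
Fix a node $t$, and write $N=N_t$, $\pi=\pi_t$ and $\mc O=\mc O_t$. Let $S=\kappa\setm N$ and $P=\pi[S]$. If $S$ is empty then $t$ has no children, and (III) and (V) hold vacuously. So assume that $S\neq\emptyset$.

The set $P\subseteq N$ is countable, and its elements have uncountable cofinality. Indeed, if $x\in S$ and $\mu=\pi(x)$, then $x<\mu$ and $N\cap[x,\mu)=\emptyset$. If $\mu$ had a countable cofinal subset, then by elementarity $N$ would include one.

Fix an injection $j:P\to\oo$ and a list $\langle\sigma_k:k<\oo\rangle$ of the functions $\kappa\to\oo$ in $N$. For $x\in S$ put
\[
\psi(x)=\big\langle\pi(x),\sigma_0(x),\dots,\sigma_{j(\pi(x))}(x)\big\rangle,
\]
and let $Q=\psi[S]$, a countable set. For $q=\langle\mu,n_0,\dots,n_{j(\mu)}\rangle\in Q$, let $p(q)=\mu$. Let $\bar\sigma_k(q)=n_k$ if $k\le j(\mu)$, and $\bar\sigma_k(q)=0$ otherwise.

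Call $C\in[Q]^\oo$ \emph{scaled} if $p$ is finite-to-one on $C$ and $p[C]$ has a scale. By Fact \ref{fact:pcf}, the sets that are scaled, or on which $p$ is constant off a finite set, form a dense open subfamily of $[Q]^\oo$. By Lemma \ref{lem:local}, this subfamily contains a MAD family $\mc C$ such that, for every $k$, each $\bar\sigma_k$-fat subset of $Q$ contains a member of $\mc C$. If (H) holds, we take $\mc C$ saturated. (If $Q$ is finite, let $\mc C=\emptyset$.) We record the following consequence of these definitions.
\begin{itemize}
\item[$(\dagger)$] If $X\in[S]^\oo$ and $\pi$ is finite-to-one on $X$, then $\psi$ is finite-to-one on $X$, the set $\psi[X]$ is infinite, and every member of $\mc C$ that has infinite intersection with $\psi[X]$ is scaled.
\end{itemize}

Next we define \emph{blocks}. A block consists of a set $B\subseteq S$, an open family $\mc U\subseteq\mc O$, and, for all $\alpha$ below some ordinal $\lambda$, a set $R_\alpha\subseteq B$ and a countable set $W_\alpha$ of ordinals. There are two kinds.

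\smallskip
\noindent\textbf{The block of $\mu$}, for $\mu\in P$. Let $B=S\cap\pi^{-1}\{\mu\}$ and $\mc U=\{X\in\mc O:X\subseteq^*B\}$. Let $\lambda=\mu$, and put $R_\alpha=B\cap\alpha$ and $W_\alpha=\{\alpha\}$.

\smallskip
\noindent\textbf{The block of $C$}, for a scaled $C\in\mc C$. Let $B=\psi^{-1}[C]$ and
\[
\mc U=\{X\in\mc O:X\subseteq^*B\text{ and }\pi\text{ is finite-to-one on }X\}.
\]
Fix a scale $\langle f_\alpha:\alpha<\lambda\rangle$ on $p[C]$, and put
\[
R_\alpha=\{x\in B:x<f_\alpha(\pi(x))\},\qquad W_\alpha=\ran(f_\alpha).
\]
Also partition $C$ into finite sets $C_n$ with $|C_n|=n+1$. Define $\chi_C:\kappa\to\oo$ by $\chi_C(x)=n$ if $x\in B$ and $\psi(x)\in C_n$, and by $\chi_C(x)=0$ if $x\notin B$. Note that if $X\subseteq S$ and $C\subseteq\psi[X]$, then $X\cap B$ is $\chi_C$-fat.

\begin{claim}\label{clm:blocks}
\leavevmode
\begin{enumerate}[{\rm(a)}]
\item Members of the families $\mc U$ of two different blocks are almost disjoint.
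\item In each block, if $X\in\mc U$ then $X\cap R_\alpha\subseteq^*R_\beta$ for $\alpha<\beta<\lambda$, and $X\subseteq^*R_\alpha$ for some $\alpha<\lambda$.
\item In each block, if $x\in R_\alpha$ then $x<\nu<\pi(x)$ for some $\nu\in W_\alpha$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Different fibers of $\pi$ are disjoint, and a set on which $\pi$ is finite-to-one meets each fiber in a finite set. If $C\ne C'$, then $C\cap C'$ is finite, so a set on which $\pi$ is finite-to-one has finite intersection with $\psi^{-1}[C\cap C']$.

(b) For the block of $\mu$, the sets $R_\alpha$ increase, and $X\cap B$ is bounded in $\mu$ because $\cf(\mu)>\oo$. Consider the block of $C$. For almost all $\mu\in p[C]$ we have $f_\alpha(\mu)<f_\beta(\mu)$, and only finitely many points of $X$ lie over the exceptional $\mu$. This gives the first assertion. For the second, let $g(\mu)<\mu$ be the largest element of the finite set $X\cap B\cap\pi^{-1}\{\mu\}$, or $0$ if this set is empty. If $f_\alpha$ dominates $g$ almost everywhere, then $X\subseteq^*R_\alpha$.

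(c) Take $\nu=\alpha$ in the first kind of block and $\nu=f_\alpha(\pi(x))$ in the second.
\end{proof}

For each block and each $\alpha<\lambda$, we give $t$ one child $u$, called the \emph{$\alpha$-th child of the block}. We put
\[
\mc O_u=\{X\in\mc U:X\subseteq^*R_\alpha\text{ and }X\cap R_\beta\text{ is finite for all }\beta<\alpha\}.
\]
We choose a countable $N_u\prec H(\theta)$ that includes $N\cup W_\alpha$ and has $B$, $\alpha$ and $\langle R_\beta:\beta<\lambda\rangle$ as elements. For the block of $C$ we also put $\chi_C$ into $N_u$.

This completes the construction. Condition (I) follows from Claim \ref{clm:blocks}(a) and the definition of $\mc O_u$. Condition (II) follows from Claim \ref{clm:blocks}(c). It remains to check (III) and (V), and for both we first look at what happens inside one block.

\begin{claim}\label{clm:chain}
Fix a block and let $Y\in\mc U$. At least one of the following holds.
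\begin{enumerate}[{\rm(i)}]
\item Up to a finite set, $Y$ is the union of finitely many subsets, each of which lies in $\mc O_u$ for some child $u$ of the block.
\item There is a child $u$ of the block such that $Y$ leaks at $u$, and some subset of $Y$ lies in $\mc O_u$ and is fat at $u$.
\end{enumerate}
\end{claim}

\begin{proof}
The sets $Y\cap R_\alpha$ are $\subseteq^*$-increasing. Call $\alpha$ a \emph{jump} if $Y\cap R_\alpha$ is infinite and $(Y\cap R_\alpha)\setm R_\beta$ is infinite for all $\beta<\alpha$. Every infinite set of the form $Y\cap R_\beta$ is almost equal to $Y\cap R_\alpha$ for some jump $\alpha\le\beta$. By Claim \ref{clm:blocks}(b), there is a jump $\alpha^*$ with $Y\subseteq^*R_{\alpha^*}$, and it is the largest jump.

Suppose that there are only finitely many jumps $\alpha_0<\dots<\alpha_r$. Put $Y_0=Y\cap R_{\alpha_0}$ and $Y_i=(Y\cap R_{\alpha_i})\setm R_{\alpha_{i-1}}$ for $0<i\le r$. If $\beta<\alpha_i$, then $Y\cap R_\beta$ is finite when $i=0$, and almost contained in $R_{\alpha_{i-1}}$ when $i>0$. So $Y_i\in\mc O_u$ for the $\alpha_i$-th child $u$, and (i) holds.

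Now suppose that $\alpha_0<\alpha_1<\dots$ are jumps, and let $\gamma\le\alpha^*$ be their supremum. Let $u$ be the $\gamma$-th child of the block. By elementarity, $N_u$ contains an increasing sequence $\langle\gamma_n:n<\oo\rangle$ cofinal in $\gamma$. Let $\rho(x)$ be the least $n$ with $x\in R_{\gamma_n}$, or $0$ if there is none. Then $\rho:\kappa\to\oo$ belongs to $N_u$.

Given $m$, choose $i$ and $l$ with $\gamma_m<\alpha_i<\gamma_l$. The set $(Y\cap R_{\alpha_i})\setm R_{\gamma_m}$ is infinite. Almost all of its points lie in $R_\gamma\cap R_{\gamma_l}$ and outside $R_{\gamma_0}\cup\dots\cup R_{\gamma_m}$. So $Y\cap R_\gamma$ has infinite intersection with $\rho^{-1}\{n\}$ for some $n>m$. It follows that $Y\cap R_\gamma$ has a $\rho$-fat subset $Z$ on which $\rho$ is finite-to-one. Then $Z\cap R_{\gamma_n}$ is finite for every $n$, and hence $Z\cap R_\beta$ is finite for every $\beta<\gamma$. Thus $Z\in\mc O_u$, and $Z$ is fat at $u$.

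Finally, take $n$ with $\gamma_n>\alpha_0$. The set $\kappa\setm R_{\gamma_n}$ belongs to $N_u$ and almost contains every member of $\mc O_u$, but $Y\cap R_{\gamma_n}$ is infinite. So $Y$ leaks at $u$, and (ii) holds.
\end{proof}

\begin{proof}[Proof of {\rm(III)}]
Let $\varphi=\sigma_k$, and let $X\in\mc O$ be a $\varphi$-fat subset of $S$. We will find a block and a subset $Y\in\mc U$ of $X$ such that
\begin{enumerate}[(1)]
\item $Y$ is $\varphi$-fat, or
\item the block is that of some $C$, the set $Y$ is $\chi_C$-fat, and $X\not\subseteq^*B$.
\end{enumerate}
This is enough. If Claim \ref{clm:chain}(ii) holds for $Y$, we get the second alternative of (III). If Claim \ref{clm:chain}(i) holds, one of the finitely many pieces is fat for the same function as $Y$. In case (1) this gives the first alternative of (III). In case (2) it gives the second, because $B$ witnesses that $X$ leaks at every child of the block.

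If $X\cap\pi^{-1}\{\mu\}$ is $\varphi$-fat for some $\mu\in P$, then this set and the block of $\mu$ satisfy (1). Otherwise $X$ remains $\varphi$-fat after the removal of finitely many fibers of $\pi$. Since $P$ is countable, Fact \ref{fact:fat} gives a $\varphi$-fat $X'\subseteq X$ on which $\pi$ is finite-to-one. Discarding finitely many points, we may assume that $j(\pi(x))\ge k$ for all $x\in X'$. Then $\varphi=\bar\sigma_k\circ\psi$ on $X'$.

\smallskip
\noindent\textbf{Case 1: $\psi[X']$ is $\bar\sigma_k$-fat.} Then $\psi[X']$ contains some $C\in\mc C$, which is scaled by $(\dagger)$. In the block of $C$, the set $Y=X'\cap B$ belongs to $\mc U$ and is $\chi_C$-fat. If $X\not\subseteq^*B$ then (2) holds. If $X\subseteq^*B$ then $Y$ is almost equal to $X'$, and (1) holds.

\smallskip
\noindent\textbf{Case 2: $\psi[X']$ is not $\bar\sigma_k$-fat.} Then there is $m\ge1$ such that, for almost all $n$, the map $\psi$ takes at most $m$ values on $X'\cap\varphi^{-1}\{n\}$. As $X'$ is $\varphi$-fat, we can pick $n_0<n_1<\dots$ among these $n$ with $|X'\cap\varphi^{-1}\{n_i\}|>mi$. By the pigeonhole principle there are points $q_i\in\psi[X']$ with $\bar\sigma_k(q_i)=n_i$ and $|X'\cap\psi^{-1}\{q_i\}|>i$. Since $\mc C$ is MAD, some $C\in\mc C$ contains infinitely many $q_i$, and it is scaled by $(\dagger)$. In the block of $C$, the set $Y=X'\cap B$ belongs to $\mc U$ and is $\varphi$-fat. So (1) holds.
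\end{proof}

\begin{proof}[Proof of {\rm(V)}, assuming {\rm(H)}]
Let $\mc I$ be a $P^+$-ideal, and let $X\in\mc O\setm\mc I$ be a subset of $S$. By Claim \ref{clm:chain}, as in the previous proof, it is enough to find a block and a subset $Y\in\mc U$ of $X$ such that either $Y\notin\mc I$, or the block is that of some $C$ and $Y$ is $\chi_C$-fat.

If $X\cap\pi^{-1}\{\mu\}\notin\mc I$ for some $\mu\in P$, use this set and the block of $\mu$. Otherwise the $P^+$-property gives $X'\subseteq X$ outside $\mc I$ on which $\pi$ is finite-to-one. Recall that $\mc C$ is now saturated, so there are two possibilities.

If $\psi[X']$ contains some $C\in\mc C$, then $C$ is scaled by $(\dagger)$, and $Y=X'\cap\psi^{-1}[C]$ is $\chi_C$-fat. If not, then $\psi[X']$ is almost covered by finitely many members of $\mc C$. We may assume that each of them meets $\psi[X']$ in an infinite set, and so is scaled. Since $\psi$ is finite-to-one on $X'$, their preimages almost cover $X'$. Hence $Y=X'\cap\psi^{-1}[C]$ is outside $\mc I$ for one of these $C$. In both cases $Y$ belongs to the family $\mc U$ of the block of $C$.
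\end{proof}

This proves Theorem \ref{thm:tree}.

\section{Final thoughts}

The hypothesis (H) was used only to choose the families $\mc C_t$ and $\mc C$, all of which live on countable sets. Singular cardinals, where the earlier constructions needed square principles, entered only through Fact \ref{fact:pcf}. So a failure of saturation on any cardinal would have to come from a failure of (H) on $\oo$.

Sorting trees say nothing about $\oo$ itself, since $\oo$ is already included in the model at the root. The question of Erd\H os and Shelah, whether ZFC gives an infinite saturated family on $\oo$, therefore remains open. We also do not know whether one such family is enough to produce saturated families on all cardinals.

\end{document}
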